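\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Po}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\Bes}{\mathcal{B}_{s,2,\infty}(R)}

\title{A second-derivative proof of the minimax rates\\
for goodness-of-fit testing under local differential privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lam-Weil, Laurent and Loubes found the minimax separation rates of
goodness-of-fit testing under non-interactive local differential privacy, for
Besov densities and for multinomials. We give a short, self-contained proof of
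their theorem. The lower bound uses no prior distribution. Given a test, we
minimize its power minus a multiple of the squared distance to the null
hypothesis. The second derivative at the minimizer shows that this point is an
alternative which the test misses. One computation gives both the private and
the non-private rate, and the only lemma it needs also gives the upper bound.
Over Besov balls, the resulting bounds match for every sample size and every
privacy level.
\end{abstract}

\noindent\emph{Keywords:} local differential privacy; non-interactive channels;
minimax separation rates; power function; Fisher information.

\section{Introduction}

In the local model of privacy, each individual randomizes his or her own record
before the statistician sees it \cite{Warner,DJW}. Goodness-of-fit testing is a
basic problem on which to measure the cost of this protection. An i.i.d.\ sample
$X_1,\dots,X_n$ has density $f$ on $[0,1]$, and one must decide from the
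randomized records whether $f$ is a prescribed density $f_0$.

Suppose that $f-f_0$ has smoothness $s$. Without privacy, the smallest detectable
$\mathbb L_2$-distance is of order $n^{-2s/(4s+1)}$ \cite{Ingster,FL}. Lam-Weil,
Laurent and Loubes \cite{LLL} proved that it becomes $(n\alpha^2)^{-2s/(4s+3)}$
under non-interactive privacy of bounded level $\alpha$. They also obtained the
analogous result for multinomials. The difficult half is the lower bound, because
the hardest alternatives depend on the privacy channel.

The proofs of the lower bound that we know follow a common plan. One
diagonalizes an information operator of the channel, perturbs $f_0$ by its
eigenvectors with random signs, and bounds the $\chi^2$-divergence between the
resulting mixture and the null distribution. This plan is due to Acharya, Canonne
and Tyagi \cite{ACT} for discrete distributions in $\ell_1$, and to \cite{LLL},
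with a refinement from \cite{BRS}, for densities. It underlies
\cite{BB,DBB,MKK} and the recent work \cite{KR}. The eigenvectors are not
explicit, so the perturbed function may fail to be a density. In \cite{LLL} this
is handled by Hoeffding's inequality and a union bound, which introduce a
logarithm. The non-private part of the rate is then imported from the classical
theory.

We argue instead on the power function of the test. The contributions are as
follows.
\begin{itemize}
\item The lower bound follows from the second-derivative test for a minimum and
the Cauchy--Schwarz inequality. It needs no prior, no bound on a mixture, no
spectral decomposition and no concentration inequality. The alternative is found
inside the simplex, so there is no positivity to check.
\item The non-private rate comes from the same computation. No external lower
bound is used.
\item The full statement of \cite{LLL} is recovered. Over Besov balls the
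conditions on $n$ and $\alpha$ disappear, and the gap left there for large
$\alpha$ is closed.
\end{itemize}

Several ingredients are old. The curvature of power functions at the null
hypothesis was studied by Milbrodt and Strasser \cite{MS} and by Janssen
\cite{J95}; see also \cite{J00}. Bounding a second derivative by Cauchy--Schwarz
is the idea of Bhattacharyya's inequality \cite{Bha}. Subtracting a quadratic is
the usual device in proofs of the maximum principle, and moving only the
coordinates that have not reached a constraint is familiar from discrepancy
theory \cite{BF}. Fisher information under local privacy, including its
exponential growth in $\alpha$, was bounded by Barnes, Chen and \"Ozg\"ur
\cite{BCO} for use in estimation. The step we have not seen elsewhere is to apply
the curvature bound at a penalized minimizer, which turns a local inequality into
a finite-sample minimax bound. The upper bound involves no new idea. It applies
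the statistic of \cite{FL,LLL} to the unary encoding of Wang, Blocki, Li and Jha
\cite{WBLJ}; a close relative is analysed in \cite{ACFT}.

Section~\ref{sec:setting} gives the definitions and compares our statements with
those of \cite{LLL}. Sections~\ref{sec:lower} and~\ref{sec:upper} present the
lower and upper bounds, and Section~\ref{sec:discussion} concludes. The remaining
proofs are in the Appendix.

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_F$ for the Frobenius norm,
$\|\cdot\|_2$ for the norm of $\mathbb L_2([0,1])$, and $e_k$ for the $k$-th
coordinate vector. Positive constants $c(\cdot)$ and $C(\cdot)$ depend on the
listed parameters alone.

\section{Setting}\label{sec:setting}

\subsection{Local differential privacy}

Let $\alpha>0$. A non-interactive $\alpha$-private channel is a family
$Q=(Q_1,\dots,Q_n)$ of Markov kernels, from $[0,1]$ to arbitrary measurable
spaces, such that
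\begin{equation}\label{eq:ldp}
Q_i(\cdot\,|\,x)\le e^{\alpha}\,Q_i(\cdot\,|\,x')
\qquad\text{for all } i,\ x,\ x'.
\end{equation}
The set of these channels is $\mathcal Q_\alpha$. The observations
$Z_1,\dots,Z_n$ are independent, and $Z_i$ has law
$\int Q_i(\cdot\,|\,x)f(x)\,dx$. Their joint law is denoted by $\Po_f$. The
privacy level enters our bounds through
\[
\kappa=e^{\alpha}+e^{-\alpha}-2=4\sinh^2(\alpha/2).
\]
The upper bounds of \cite{LLL} involve $\alpha$, and the lower bounds involve
$z_\alpha=2\sinh(2\alpha)$. These quantities satisfy
\begin{equation}\label{eq:kappa}
\alpha^2\le\kappa\le z_\alpha^2 .
\end{equation}

\subsection{Probability vectors as densities}

Cut $[0,1]$ into $d$ intervals $A_1,\dots,A_d$ of equal length. Let
$\mathcal P_d$ be the simplex of probability vectors in $\mathbb R^d$, and let
$u=(1/d,\dots,1/d)$. As in \cite{LLL}, a vector $p\in\mathcal P_d$ is identified
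with the density $f_p=d\sum_k p_k\un_{A_k}$. Thus $f_u$ is the uniform density
$\un$, and
\[
\|f_p-f_{p^0}\|_2=\sqrt d\,|p-p^0| .
\]
The \emph{bin probabilities} of a density $f$ are $p_k=\int_{A_k}f$. For this
$p$, the function $f_p$ is the orthogonal projection of $f$ on the span of the
$\un_{A_k}$.

\subsection{Separation rates}

Fix a density $f_0\in\mathbb L_2([0,1])$ and $\gamma,\beta>0$ with
$\gamma+\beta<1$. A test $\Delta=\Delta(Z_1,\dots,Z_n)\in\{0,1\}$ has level
$\gamma$ if $\Po_{f_0}(\Delta=1)\le\gamma$. Its separation rate over a class
$\mathcal C$ of densities is
\[
\inf\bigl\{\rho>0:\ \Po_f(\Delta=0)\le\beta
\text{ for all } f\in\mathcal C \text{ with } \|f-f_0\|_2>\rho\bigr\}.
\]
The minimax rate $\rho_n^*(\mathcal C,f_0)$ is the infimum of this quantity over
$Q\in\mathcal Q_\alpha$ and over tests of level $\gamma$. We omit
$\alpha,\gamma,\beta$ from the notation. Two classes are considered.
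\begin{enumerate}
\item The discrete class is $\mathcal D=\{f_p:p\in\mathcal P_d\}$, with $d\ge2$.
\item Let $\psi_{j,k}=2^{j/2}\psi(2^j\cdot-k)$, with
$\psi=\un_{[0,1/2)}-\un_{[1/2,1)}$, be the Haar wavelets, and put
$b_j(g)=\bigl(\sum_{0\le k<2^j}\langle g,\psi_{j,k}\rangle^2\bigr)^{1/2}$. For
$s,R>0$, the Besov class $\Bes$ consists of the densities $f\in\mathbb L_2$ with
$b_j(f-f_0)\le R\,2^{-js}$ for all $j\ge0$.
\end{enumerate}
When $d$ is a power of two, the $\un_{A_k}$ span the same space as $\un$ and the
$\psi_{j,k}$ with $2^j<d$. Apart from Parseval's identity, this is the only
property of the Haar basis that we use.

\subsection{Overview of the results}

\paragraph{Continuous case.}
Define the critical resolution
\begin{equation}\label{eq:D}
D=1\vee\bigl[(n\kappa)^{2/(4s+3)}\wedge n^{2/(4s+1)}\bigr],
\quad\text{so that}\quad
D^{-s}=1\wedge\bigl[(n\kappa)^{-\frac{2s}{4s+3}}\vee n^{-\frac{2s}{4s+1}}\bigr].
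\end{equation}
Theorems~\ref{th:lowcont} and~\ref{th:upcont} show that, for all $n\ge1$ and all
$\alpha,s,R>0$,
\begin{equation}\label{eq:main}
c(R,\gamma,\beta)\,D^{-s}\ \le\ \rho_n^*(\Bes,\un)\ \le\
C(s,R,\gamma,\beta)\,D^{-s}.
\end{equation}

\paragraph{Comments.}
\begin{enumerate}
\item If $\alpha\ge n^{-1/2}$, then $n\kappa\ge1$, and \eqref{eq:kappa} and
\eqref{eq:main} give
\[
c\,\bigl[(nz_\alpha^2)^{-\frac{2s}{4s+3}}\vee n^{-\frac{2s}{4s+1}}\bigr]
\le\rho_n^*(\Bes,\un)\le
C\,\bigl[(n\alpha^2)^{-\frac{2s}{4s+3}}\vee n^{-\frac{2s}{4s+1}}\bigr].
\]
This is the main theorem of \cite{LLL}. Its further assumptions,
$nz_\alpha^2\ge(\log n)^{1+3/(4s)}$ and $2\gamma+\beta<1$, are not needed.
\item As in \cite{LLL}, the upper bound is valid for every density
$f_0\in\mathbb L_2$, with a constant depending on $\|f_0\|_2$.
\item The two terms of the rate are equal when $\kappa=n^{2/(4s+1)}$. Privacy
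therefore stops affecting the rate when $\alpha$ reaches about
$\frac{2}{4s+1}\log n$.
\end{enumerate}

\paragraph{Discrete case.}
Theorems~\ref{th:lowdisc} and~\ref{th:updisc} show that, for all $n\ge1$, $d\ge2$
and $\alpha>0$,
\begin{equation}\label{eq:maindisc}
c(\gamma,\beta)\Bigl[\Bigl(\frac{d^{1/4}}{\sqrt{n\kappa}}\wedge\frac1{\sqrt d}\Bigr)
\vee\frac{d^{-1/4}}{\sqrt n}\Bigr]
\le\frac{\rho_n^*(\mathcal D,\un)}{\sqrt d}\le
C(\gamma,\beta)\Bigl[\frac{d^{1/4}}{\sqrt{n\kappa}}
\vee\frac{d^{-1/4}}{\sqrt n}\vee\frac1n\Bigr].
\end{equation}

\paragraph{Comments.}
\begin{enumerate}
\item By \eqref{eq:kappa}, one may replace $\kappa$ by $z_\alpha^2$ on the left
and by $\alpha^2$ on the right. Up to constants, the term $1/\sqrt d$ can then be
dropped if $nz_\alpha^2\ge d^{3/2}\log d$, and the term $1/n$ can be dropped if
$n\ge(\alpha^2d^{-1/2})\wedge d^{1/2}$. This is the discrete result of
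\cite{LLL}.
\item The two sides of \eqref{eq:maindisc} have the same order whenever
$n\kappa\ge d^{3/2}$ and $n\ge\sqrt d$.
\end{enumerate}

\section{Lower bound}\label{sec:lower}

Fix a channel $Q\in\mathcal Q_\alpha$ and a test $\Delta$. For
$p\in\mathcal P_d$, let $\pi(p)=\Po_{f_p}(\Delta=1)$ be the power. Both lower
bounds rest on the following statement.

\begin{lemma}\label{lem:power}
Let $p^0\in\mathcal P_d$ have all its entries at most $1/2$, let $0<r\le1/4$, and
put
\[
\lambda=12\,n\,\bigl[\kappa\,(|p^0|+r)\wedge\sqrt d\,\bigr].
\]
Then some $p\in\mathcal P_d$ satisfies $|p-p^0|=r$ and
$\pi(p)\le\pi(p^0)+\lambda r^2$.
\end{lemma}

Set $c_0=\frac15\sqrt{1-\gamma-\beta}$. Taking $p^0=u$ gives the discrete bound.

\begin{theorem}\label{th:lowdisc}
Let $d\ge2$ and
\[
r_d=\bigl[d^{1/4}(n\kappa)^{-1/2}\wedge d^{-1/2}\bigr]\vee d^{-1/4}n^{-1/2}.
\]
For every $Q\in\mathcal Q_\alpha$, every test $\Delta$ of level $\gamma$ for
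$f_0=\un$ and every $0<r\le c_0r_d$, there is $p\in\mathcal P_d$ with $|p-u|=r$
and $\Po_{f_p}(\Delta=0)>\beta$. In particular,
$\rho_n^*(\mathcal D,\un)/\sqrt d\ge c_0r_d$.
\end{theorem}

Choosing $d$ of order $D$ gives the continuous bound.

\begin{theorem}\label{th:lowcont}
For all $n\ge1$ and $\alpha,s,R>0$,
\[
\rho_n^*(\Bes,\un)\ge(c_0\wedge R)\,D^{-s}.
\]
\end{theorem}

\paragraph{Sketch of proof.}
Minimize $\pi(p)-\lambda|p-p^0|^2$ over the probability vectors within distance
$r$ of $p^0$. If the minimizer is at distance $r$, it proves
Lemma~\ref{lem:power}. Otherwise $\pi$ has curvature at least $2\lambda$ in every
direction of the face of the simplex that contains the minimizer in its relative
interior. This face has many vertices, say $m$, because a probability vector of
small norm has a large support. In coordinates where the Fisher information is
the identity, the Laplacian of a power function is at most $\sqrt{2m}$. Privacy
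makes the Fisher information small, and the two bounds on the curvature are then
incompatible. Complete proofs are in Sections~\ref{app:power}
and~\ref{app:low}.

\section{A test and a privacy mechanism}\label{sec:upper}

In this section $f_0$ is any density in $\mathbb L_2([0,1])$, and
$p,p^0\in\mathcal P_d$ are the bin probabilities of $f,f_0$.

\subsection{Privacy mechanism}

We use the optimized unary encoding of \cite{WBLJ}. Let $q=1/(1+e^\alpha)$. Given
$X_i$, draw independent Bernoulli variables $B_{i1},\dots,B_{id}$, where $B_{ik}$
has parameter $1/2$ if $X_i\in A_k$ and parameter $q$ otherwise. Release the
vector $Z_i$ with coordinates $Z_{ik}=(B_{ik}-q)/(1/2-q)$.

\begin{lemma}\label{lem:channel}
This channel belongs to $\mathcal Q_\alpha$. Under $\Po_f$, the $Z_i$ are i.i.d.\
with mean $p$, and their covariance matrix $\Sigma$ satisfies
$\|\Sigma\|_F\le4\,(|p|+\sqrt d/\kappa)$.
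\end{lemma}

\begin{proof}
Given $X_i\in A_k$, the law of $(B_{i1},\dots,B_{id})$ has a density with respect
to $\mathrm{Bernoulli}(q)^{\otimes d}$ whose only values are $1/(2q)$ and
$1/(2(1-q))$. Their ratio is $e^\alpha$, which proves \eqref{eq:ldp}.

Since $q(1-q)/(1/2-q)^2=4/\kappa$, the conditional mean of $Z_i$ is $e_k$ and its
conditional covariance is $e_ke_k^\top+(4/\kappa)\Id$. Hence $\E Z_i=p$ and
$\Sigma=2\diag(p)-pp^\top+(4/\kappa)\Id$. The triangle inequality and $|p|\le1$
finish the proof.
\end{proof}

\subsection{Definition of the test}

Let
\[
T=\frac1{n(n-1)}\sum_{i\ne l}\langle Z_i-p^0,Z_l-p^0\rangle,
\qquad
\bar r^{\,2}=\frac{|p^0|}{n}+\frac{\sqrt d}{n\kappa}+\frac1{n^2},
\]
with $T=0$ if $n=1$. Sums over $i\ne l$ always run over ordered pairs. The test
$\Delta_d$ rejects when $T>12\,\bar r^{\,2}/\sqrt\gamma$. We put
$K=(800/\beta)\vee5\gamma^{-1/4}$.

\subsection{Upper bound in the discrete case}

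\begin{theorem}\label{th:updisc}
The test $\Delta_d$ has level $\gamma$, and $\Po_f(\Delta_d=0)\le\beta$ whenever
$|p-p^0|\ge K\bar r$. In particular,
$\rho_n^*(\mathcal D,f_{p^0})/\sqrt d\le K\bar r$ for every $p^0\in\mathcal P_d$.
\end{theorem}

\subsection{Upper bound over Besov balls}

\begin{theorem}\label{th:upcont}
Let $d$ be the power of two with $D<d\le2D$. The separation rate of $\Delta_d$
over $\Bes$, and hence $\rho_n^*(\Bes,f_0)$, is at most
\[
\Bigl(7K^2\|f_0\|_2+\frac{R^2}{1-4^{-s}}\Bigr)^{1/2}D^{-s}.
\]
\end{theorem}

Both theorems are proved in Section~\ref{app:up}.

\begin{remark}
The proofs use the channel only through Lemma~\ref{lem:channel}, so they also
cover the particular test of \cite{LLL}. After division by $\sqrt d$, the Laplace
mechanism used there has mean $p$ and covariance
$\diag(p)-pp^\top+8\alpha^{-2}\Id$. It thus satisfies the bound of
Lemma~\ref{lem:channel} with $\alpha^2/2$ in place of $\kappa$. The threshold
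used there is the null $(1-\gamma)$-quantile of $T$. It is no larger than ours,
so the power can only increase.
\end{remark}

\section{Discussion}\label{sec:discussion}

A mixture argument must produce one prior that defeats all tests for a given
channel. The minimax rate only asks for one alternative against each test, and
compactness supplies it. The channel then enters through a single estimate: a
certain likelihood ratio has variance at most $\kappa\wedge p_k^{-1}$. The first
term gives the private rate and the second gives the classical one.

Independence of the released variables is essential to the argument. This is to
be expected, since interactive channels achieve faster rates \cite{BB,DBB}. We
have not revisited the separate theorem of \cite{LLL} on adaptation to an unknown
$s$.

\appendix
\section{Proof of the results}

\subsection{A second moment bound}

\begin{lemma}\label{lem:U}
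Let $V_1,\dots,V_n$ be independent centered random vectors with covariance
matrices $\Sigma_1,\dots,\Sigma_n$. Then
\[
\E\Bigl(\sum_{i\ne l}\langle V_i,V_l\rangle\Bigr)^2
\le2\,\Bigl\|\sum_i\Sigma_i\Bigr\|_F^2 .
\]
\end{lemma}

\begin{proof}
Expand the square. A term in which some index occurs only once has mean zero.
What remains is $2\sum_{i\ne l}\tr(\Sigma_i\Sigma_l)$. Adding the nonnegative
terms $2\tr(\Sigma_i^2)$ gives the right-hand side.
\end{proof}

\subsection{Lower bound: proof of Lemma~\ref{lem:power}}\label{app:power}

Let $Q_{ik}=d\int_{A_k}Q_i(\cdot\,|\,x)\,dx$. Under $f_p$, the law of $Z_i$ is
$\sum_kp_kQ_{ik}$, so $\pi$ is a polynomial in $p$. Let $p$ minimize
\[
F(p)=\pi(p)-\lambda|p-p^0|^2
\]
over the compact set $\{p\in\mathcal P_d:|p-p^0|\le r\}$. From $F(p)\le F(p^0)$
we get $\pi(p)\le\pi(p^0)+\lambda r^2$. It remains to show that $|p-p^0|=r$.

Suppose that $|p-p^0|<r$. Let $S=\{k:p_k>0\}$, let $m$ be its cardinality, and
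let $W$ be the space of vectors supported on $S$ whose entries sum to zero. Every
$p_k$ is at most $1/2+r\le3/4$, so $\dim W=m-1\ge1$. Also
$1=\sum_{k\in S}p_k\le\sqrt m\,|p|$, so
\begin{equation}\label{eq:support}
m^{-1/2}\le|p^0|+r .
\end{equation}
Expectations below are taken under $\Po_{f_p}$, at this minimizer $p$.

\paragraph{Step 1: likelihood ratios.}
Let $\mu_i=\sum_kp_kQ_{ik}$. For $k\in S$, put
$\ell_{ik}=\frac{dQ_{ik}}{d\mu_i}(Z_i)$. Then $\E\ell_{ik}=1$ and, almost surely,
$\sum_{k\in S}p_k\ell_{ik}=1$. In particular $0\le\ell_{ik}\le1/p_k$, so
$\E\ell_{ik}^2\le1/p_k$. By \eqref{eq:ldp} we also have
$e^{-\alpha}\le\ell_{ik}\le e^\alpha$, so
\[
0\le\E\bigl[(e^\alpha-\ell_{ik})(\ell_{ik}-e^{-\alpha})\bigr]
=\kappa-\Var\ell_{ik},
\]
which is the Bhatia--Davis inequality \cite{BD}. Together,
\begin{equation}\label{eq:var}
\Var\ell_{ik}\le\kappa\wedge p_k^{-1}.
\end{equation}

\paragraph{Step 2: the second derivative.}
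For $v\in W$, the scores $\xi_i(v)=\sum_{k\in S}v_k\ell_{ik}$ are bounded,
centered and independent over $i$. For all $t$ near zero, $p+tv$ lies in the set
over which $F$ was minimized, and
\[
\pi(p+tv)=\E\Bigl[\Delta\prod_{i=1}^n\bigl(1+t\,\xi_i(v)\bigr)\Bigr].
\]
The second derivative of $t\mapsto F(p+tv)$ at zero is nonnegative. That is,
\begin{equation}\label{eq:second}
2\lambda|v|^2\le\E\Bigl[\Delta\sum_{i\ne l}\xi_i(v)\,\xi_l(v)\Bigr]
\qquad\text{for all } v\in W.
\end{equation}
Consider the Fisher information $I(v)=\sum_i\E\,\xi_i(v)^2$, a quadratic form on
$W$. If $I(v)=0$, then all $\xi_i(v)$ vanish almost surely, and $v=0$ by
\eqref{eq:second}. So $W$ has a basis $v^1,\dots,v^{m-1}$ that is orthonormal for
$I$. This means that the covariance matrices of the vectors
$V_i=(\xi_i(v^1),\dots,\xi_i(v^{m-1}))$ sum to the identity. Add the inequalities
\eqref{eq:second} over this basis. By Cauchy--Schwarz and Lemma~\ref{lem:U},
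\begin{equation}\label{eq:above}
2\lambda\sum_j|v^j|^2\le\E\Bigl[\Delta\sum_{i\ne l}\langle V_i,V_l\rangle\Bigr]
\le\sqrt{2m}.
\end{equation}

\paragraph{Step 3: the basis vectors are long.}
For $k\in S$, the vector $e_k-p$ lies in $W$, and $\xi_i(e_k-p)=\ell_{ik}-1$.
Write $e_k-p=\sum_ja_jv^j$. By \eqref{eq:var},
$\sum_ja_j^2=I(e_k-p)\le n(\kappa\wedge p_k^{-1})$. Cauchy--Schwarz, applied to
the $k$-th coordinate, gives
\[
\frac1{16}\le(1-p_k)^2=\Bigl(\sum_ja_jv^j_k\Bigr)^2
\le n\,(\kappa\wedge p_k^{-1})\sum_j(v^j_k)^2 .
\]
Divide by $n(\kappa\wedge p_k^{-1})$ and sum over $k\in S$:
\begin{equation}\label{eq:below}
\sum_j|v^j|^2\ge\frac1{16n}\sum_{k\in S}\Bigl(\frac1\kappa\vee p_k\Bigr)
\ge\frac1{16n}\Bigl(\frac m\kappa\vee1\Bigr).
\end{equation}

From \eqref{eq:above} and \eqref{eq:below}, and then \eqref{eq:support} and
$m\le d$, we obtain
\[
\lambda\le8\sqrt2\,n\Bigl(\frac{\kappa}{\sqrt m}\wedge\sqrt m\Bigr)
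\le8\sqrt2\,n\,\bigl[\kappa\,(|p^0|+r)\wedge\sqrt d\,\bigr].
\]
Since $8\sqrt2<12$, this contradicts the definition of $\lambda$. \qed

\subsection{Lower bound: proof of Theorems~\ref{th:lowdisc}
and~\ref{th:lowcont}}\label{app:low}

\paragraph{Discrete case.}
Since $r_d\le1$, we have $r\le1/5$. Apply Lemma~\ref{lem:power} with $p^0=u$, for
which $|u|=d^{-1/2}$. If $r\le c_0d^{-1/4}n^{-1/2}$, then
$\lambda r^2\le12n\sqrt d\,r^2\le12c_0^2$. Otherwise $r\le d^{-1/2}$ and
$r\le c_0d^{1/4}(n\kappa)^{-1/2}$, so
$\lambda r^2\le24n\kappa\,d^{-1/2}r^2\le24c_0^2$. In both cases the vector $p$
given by the lemma satisfies
\[
\pi(p)\le\gamma+24c_0^2<1-\beta ,
\]
that is, $\Po_{f_p}(\Delta=0)>\beta$. \qed

\paragraph{Continuous case.}
Let $d$ be the power of two with $D<d\le2D$; note that $d\ge2$. By \eqref{eq:D},
$D^{-s}\le1$, and at least one of $D^{3/4}(n\kappa)^{-1/2}$ and $D^{1/4}n^{-1/2}$
is at least $D^{-s}$. Hence
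\[
\sqrt d\,r_d=\bigl[d^{3/4}(n\kappa)^{-1/2}\wedge1\bigr]\vee d^{1/4}n^{-1/2}
\ge D^{-s}.
\]
For any channel and any test of level $\gamma$, Theorem~\ref{th:lowdisc}
therefore provides a density $f_p$ with
\[
\|f_p-\un\|_2=(c_0\wedge R)\,D^{-s}
\qquad\text{and}\qquad \Po_{f_p}(\Delta=0)>\beta .
\]
This density belongs to $\Bes$. Indeed, $b_j(f_p-\un)=0$ if $2^j\ge d$. If
$2^j<d$, then $2^j\le D$, and
$b_j(f_p-\un)\le\|f_p-\un\|_2\le RD^{-s}\le R\,2^{-js}$. \qed

\subsection{Upper bound: proof of Theorems~\ref{th:updisc}
and~\ref{th:upcont}}\label{app:up}

\paragraph{Discrete case.}
If $n=1$, the test never rejects, and no $p$ satisfies $|p-p^0|\ge K\bar r$. Let
$n\ge2$, $w=p-p^0$ and $V_i=Z_i-p$. Then
\[
T-|w|^2=\frac2n\sum_i\langle w,V_i\rangle
+\frac1{n(n-1)}\sum_{i\ne l}\langle V_i,V_l\rangle ,
\]
and both terms on the right are centered. Put $\tau=\|\Sigma\|_F/n$. The first
term has standard deviation $2(w^\top\Sigma w/n)^{1/2}\le2|w|\sqrt\tau$. By
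Lemma~\ref{lem:U}, the second has standard deviation at most
$\sqrt2\,\|\Sigma\|_F/(n-1)\le3\tau$. Using Lemma~\ref{lem:channel},
$|p|\le|p^0|+|w|$ and $1/n\le\bar r$ to bound $\tau$, we get
\[
\sqrt{\Var T}\le2|w|\sqrt\tau+3\tau,
\qquad
\tau\le4\bar r^{\,2}+4\bar r\,|w| .
\]
If $w=0$, then $\E T=0$ and $\sqrt{\Var T}\le12\bar r^{\,2}$. By Chebyshev's
inequality, the test has level $\gamma$.

If $|w|\ge K\bar r$, then $\tau\le8|w|^2/K\le|w|^2$, so
$\Var T\le25|w|^2\tau\le200|w|^4/K$. The threshold $12\bar r^{\,2}/\sqrt\gamma$
is at most $|w|^2/2$, because $K^2\ge25/\sqrt\gamma$. Chebyshev's inequality
gives
\[
\Po_f(\Delta_d=0)\le\frac{4\Var T}{|w|^4}\le\frac{800}{K}\le\beta ,
\]
as claimed. \qed

\paragraph{Continuous case.}
Let $f\in\Bes$. Since $f-f_0$ has integral zero, Parseval's identity gives
$\|f-f_0\|_2^2\le R^2/(1-4^{-s})$. This settles the case $D=1$, where no
alternative is farther from $f_0$ than the stated bound.

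If $D>1$, then by \eqref{eq:D} both $D^{1/2}/n$ and $D^{3/2}/(n\kappa)$ are at
most $D^{-2s}\le1$. We also have $d\le2D$, $\sqrt d\,|p^0|\le\|f_0\|_2$ and
$\|f_0\|_2\ge1$. Therefore
\[
d\,\bar r^{\,2}\le\|f_0\|_2\frac{\sqrt d}{n}+\frac{d^{3/2}}{n\kappa}+\frac d{n^2}
\le\bigl(\sqrt2\,\|f_0\|_2+2\sqrt2+2\bigr)D^{-2s}\le7\|f_0\|_2\,D^{-2s}.
\]
Moreover, since $d>D$,
\[
\|f-f_0\|_2^2=d\,|p-p^0|^2+\sum_{j:\,2^j\ge d}b_j(f-f_0)^2
\le d\,|p-p^0|^2+\frac{R^2D^{-2s}}{1-4^{-s}} .
\]
If $\|f-f_0\|_2$ exceeds the stated bound, these two displays give
$|p-p^0|\ge K\bar r$, and Theorem~\ref{th:updisc} applies. \qed

\end{document}
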